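\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{state}{Main Theorem}

\theoremstyle{remark}
\newtheorem{introRem}{Remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\def\D{\Delta}
\def\e{\varepsilon}

\begin{document}
\title[A short proof of a PBW theorem]
{A short proof of the Poincar\'e-Birkhoff-Witt theorem for Hopf algebras with central Hopf algebra coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16W70}

\begin{abstract}
We give an elementary proof of Ion's theorem that, in characteristic zero, a Hopf algebra whose coradical is a central Hopf subalgebra has a PBW basis over its coradical. Only the basic properties of the coradical filtration are assumed.
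\end{abstract}
\maketitle

\section*{Introduction}

By the theorem of Poincar\'e, Birkhoff, and Witt, the ordered monomials in a basis of a Lie algebra form a basis of its enveloping algebra. Bases of this kind also exist for Hopf algebras that are not given by generators and relations, as Le Bruyn showed in the case of a one-dimensional coradical \cite[Theorem 2]{lebruyn}.

Let $H$ be an algebra over a field $k$ and let $K$ be a central subalgebra. One says that $H$ has a PBW basis over $K$ if there is a family $\{h_\lambda\}_{\lambda\in\Lambda}$ in $H$, indexed by a well-ordered set, for which the ordered monomials
\begin{equation*}
h_{\lambda_1}^{m_1}\cdots h_{\lambda_r}^{m_r},\qquad r\geq 0,\quad m_1,\dots,m_r\geq 1,\quad \lambda_1<\dots<\lambda_r,
\end{equation*}
form a basis of the $K$-module $H$. The purpose of this note is to give a short proof of the following result of Ion \cite{ion}.

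\begin{state}
Let $H$ be a Hopf algebra over a field $k$ of characteristic zero. If the coradical $H_0$ is a central Hopf subalgebra of $H$, then $H$ has a PBW basis over $H_0$.
\end{state}

As in \cite{lebruyn, ion}, we prove that the graded algebra $\gr H$ attached to the coradical filtration is a polynomial algebra over $H_0$. The antipode of $H_0$ provides generators $x_\lambda$. The comultiplication provides $H_0$-linear derivations $D_\lambda$ such that $D_\lambda(x_\mu)=\delta_{\lambda\mu}$ whenever $\deg x_\mu\leq\deg x_\lambda$. Any polynomial relation among the generators can then be differentiated to a relation of smaller degree, so there is none.

The following remarks compare this argument with the earlier ones and record where its ideas come from.

\begin{introRem}
The proof in \cite{ion} is geometric. It uses Radford's theorem on Hopf algebras with a projection, the reducedness and smoothness of algebraic group schemes in characteristic zero, K\"ahler differentials, and the finite generation of Hopf subalgebras. It treats finitely generated domains first, then deals with the component group, and finally passes to a direct limit. We need none of these results and none of these reductions.
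\end{introRem}

\begin{introRem}
The shortest earlier proof that we know is the one in \cite{symPBW}, specialized to the trivial braiding. It has four ingredients:
\begin{enumerate}
\item[(a)] a commutativity statement for associated graded algebras;
\item[(b)] the decomposition $\gr H\simeq H_0\otimes R$, where $R$ is the algebra of coinvariants \cite[Theorem 3]{radford};
\item[(c)] a new comultiplication that makes $R$ a Hopf algebra in a Yetter--Drinfel'd category, and the verification that its braiding is trivial;
\item[(d)] a structure theorem asserting that $R$ is then a polynomial algebra.
\end{enumerate}
For (d), the paper \cite{symPBW} quotes Masuoka \cite[Proposition 6.8]{masuoka}. One can also quote the Hopf--Leray theorem \cite[Theorem 7.5]{MM}, or the results obtained with Lyndon words in \cite{ZSL}. Our proof keeps (a) and dispenses with (b) and (c). In place of (d) there is a direct argument over $H_0$, namely Lemma \ref{derivations} and Theorem \ref{polynomial}. The algebra decomposition in (b) and the Hopf--Leray theorem for commutative algebras both follow from it.
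\end{introRem}

\begin{introRem}
The individual devices are known. The commutativity of $\gr H$ is \cite[Proposition 1.2]{montgomery}, and the counting proof that we reproduce is that of Aguiar and Sottile \cite[Proposition 1.6, Remark 1.7]{AS}. The map $\rho$ of Section \ref{generators} is the projection used in \cite{radford}, and our generators are those of \cite{ion}. Differentiating a relation with respect to a generator of highest degree goes back to Hopf \cite{hopf}, and invariant derivations are a standard tool for proving Cartier's reducedness theorem (see \cite[Chapter 11]{waterhouse}). The simplification comes from applying Hopf's device to $\gr H$ itself, with coefficients in $H_0$. This is possible because the invariant derivations in question commute with $\rho$; see \eqref{commute}.
\end{introRem}

\section{Preliminaries}

\subsection{} The base field $k$ has characteristic zero, except in Remark \ref{charp}, and tensor products are taken over $k$. We write $\D(a)=\sum a_1\otimes a_2$ for the comultiplication, $\e$ for the counit, and $S$ for the antipode. A graded bialgebra is a bialgebra $A=\oplus_{n\geq 0}A(n)$ whose structure maps preserve degrees, with $k$ placed in degree zero.

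\subsection{}\label{filtration} Let $H$ be as in the Main Theorem and put $K:=H_0$. The coradical filtration is given by $H_{-1}=0$ and $H_n=\D^{-1}(K\otimes H+H\otimes H_{n-1})$ for $n\geq 1$. The only result that we quote is the following textbook fact, valid for any coalgebra \cite[Theorem 5.2.2]{book}: the subspaces $H_n$ increase, their union is $H$, and
\begin{equation}\label{coalgfilt}
\D(H_n)\subseteq \sum_{i+j=n}H_i\otimes H_j .
\end{equation}

For $n\geq 1$ let $\D_n:H\to H^{\otimes n}$ be the iterated comultiplication, with $\D_1=\id$. It is an algebra morphism. By definition, $H_n$ is the kernel of the map $H\to H/K\otimes H/H_{n-1}$ induced by $\D$. Induction on $n$ therefore gives
\begin{equation}\label{kernel}
H_{n-1}=\ker\left(H\xrightarrow{\ \D_n\ }H^{\otimes n}\longrightarrow (H/K)^{\otimes n}\right).
\end{equation}

\begin{Prop}\label{comm}
If $a\in H_i$ and $b\in H_j$, then $ab\in H_{i+j}$ and $ab-ba\in H_{i+j-1}$.
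\end{Prop}

\begin{proof}
The case $i=j=0$ holds by hypothesis, so let $i+j\geq 1$. By \eqref{coalgfilt}, $\D_n(a)$ is a sum of pure tensors $u$ with at most $i$ entries outside $K$, and $\D_n(b)$ is a sum of pure tensors $v$ with at most $j$ entries outside $K$. If in some position the entries of $u$ and $v$ both lie in $K$, then $uv$ and $vu$ have zero image in $(H/K)^{\otimes n}$.

For $n=i+j+1$ such a position always exists, so $ab\in H_{i+j}$ by \eqref{kernel}. For $n=i+j$, if there is no such position, then in every position exactly one of the two entries lies outside $K$, and $uv=vu$ because $K$ is central. In either case $uv-vu$ has zero image in $(H/K)^{\otimes n}$, so $ab-ba\in H_{i+j-1}$.
\end{proof}

By \eqref{coalgfilt} and Proposition \ref{comm}, the structure maps of $H$ respect the filtration, and they induce on
\begin{equation*}
\gr H:=\oplus_{n\geq 0}H_n/H_{n-1}
\end{equation*}
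the structure of a commutative graded bialgebra. Its component of degree zero is the Hopf algebra $K$.

\section{The main result}

\subsection{}\label{generators} Let $A$ be any commutative graded bialgebra such that $K:=A(0)$ has an antipode $S$. The projection $\varpi:A\to K$ is a bialgebra morphism, and $S$ is an algebra morphism since $K$ is commutative. Define
\begin{equation}
\rho:A\to A,\qquad \rho(a):=\sum a_1S(\varpi(a_2)).
\end{equation}
As $A$ is commutative, $\rho$ is an algebra morphism. It preserves degrees and satisfies $\e\rho=\e$, and $\rho(c)=\e(c)$ for $c\in K$. Hence $R:=\rho(A)$ is a graded subalgebra of the form $k\oplus R_+$, where $R_+$ is its part of positive degree.

Choose homogeneous elements $x_\lambda\in R_+$, $\lambda\in\Lambda$, whose classes form a basis of $R_+/R_+^2$. Let $d_\lambda\geq 1$ be the degree of $x_\lambda$.

\begin{Lm}\label{generation}
The elements $x_\lambda$ generate $A$ as a $K$-algebra.
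\end{Lm}

\begin{proof}
They generate $R$ as a $k$-algebra, by induction on the degree. Moreover, every $a\in A$ lies in $RK$, because
\begin{equation*}
a=\sum a_1S(\varpi(a_2))\varpi(a_3)=\sum\rho(a_1)\varpi(a_2). \qedhere
\end{equation*}
\end{proof}

\subsection{} The next lemma supplies a substitute for the partial derivatives.

\begin{Lm}\label{derivations}
For each $\lambda\in\Lambda$ there is a $K$-linear derivation $D_\lambda$ of $A$ such that $D_\lambda(x_\mu)=\delta_{\lambda\mu}$ whenever $d_\mu\leq d_\lambda$.
\end{Lm}

\begin{proof}
Let $g:R\to k$ be the linear form that vanishes on $k+R_+^2$ and has $g(x_\mu)=\delta_{\lambda\mu}$ for all $\mu$. It vanishes in all degrees other than $d_\lambda$, and it satisfies
\begin{equation*}
g(rs)=g(r)\e(s)+\e(r)g(s),
\end{equation*}
as one sees by taking $r$ and $s$ in $\{1\}\cup R_+$. The linear form $f:=g\rho$ on $A$ inherits both properties. Put
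\begin{equation*}
D(a):=\sum f(a_1)a_2 .
\end{equation*}
Then $D(ab)=\sum f(a_1b_1)a_2b_2=D(a)b+aD(b)$, so $D$ is a derivation. It lowers degrees by $d_\lambda$. In particular it kills every $x_\mu$ with $d_\mu<d_\lambda$. It also kills $K$, so it is $K$-linear, and therefore
\begin{equation}\label{commute}
D(\rho(a))=\sum D(a_1)S(\varpi(a_2))=\sum f(a_1)\,a_2S(\varpi(a_3))=\rho(D(a)).
\end{equation}
If $d_\mu=d_\lambda$, write $x_\mu=\rho(y)$ with $y\in A(d_\lambda)$. Then $D(y)$ lies in $K$, and
\begin{equation*}
D(x_\mu)=\rho(D(y))=\e(D(y))=f(y)=g(x_\mu)=\delta_{\lambda\mu}.
\end{equation*}
Thus $D_\lambda:=D$ has the required properties.
\end{proof}

\subsection{} We can now describe the algebra $A$. This is the only step that depends on the characteristic of $k$.

\begin{Thm}\label{polynomial}
Let $A$ be a commutative graded bialgebra over a field of characteristic zero such that $K=A(0)$ is a Hopf algebra, and let the $x_\lambda$ be chosen as in Section \ref{generators}. Then the $K$-algebra morphism
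\begin{equation*}
K[X_\lambda]_{\lambda\in\Lambda}\to A,\qquad F\mapsto F(x),
\end{equation*}
that sends $X_\lambda$ to $x_\lambda$ is an isomorphism.
\end{Thm}

\begin{proof}
It is surjective by Lemma \ref{generation}. Suppose that it is not injective, and let $F$ be a non-zero polynomial of least total degree with $F(x)=0$. Since $K\subseteq A$, the polynomial $F$ is not constant. Among the finitely many variables that occur in $F$, choose $X_\lambda$ with $d_\lambda$ maximal. By the chain rule and Lemma \ref{derivations},
\begin{equation*}
0=D_\lambda(F(x))=\sum_\mu\frac{\partial F}{\partial X_\mu}(x)\,D_\lambda(x_\mu)=\frac{\partial F}{\partial X_\lambda}(x).
\end{equation*}
The polynomial $\partial F/\partial X_\lambda$ is non-zero, because $X_\lambda$ occurs in $F$ and the positive integers are invertible in $K$. Its total degree is smaller than that of $F$, which is a contradiction.
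\end{proof}

\subsection{} It remains to lift the generators to $H$.

\begin{proof}[Proof of Main Theorem]
By Section \ref{filtration}, Theorem \ref{polynomial} applies to $A=\gr H$, with $K=H_0$. Choose a representative $h_\lambda\in H_{d_\lambda}$ of each $x_\lambda$, and any well-ordering of $\Lambda$. Give the ordered monomial $h_{\lambda_1}^{m_1}\cdots h_{\lambda_r}^{m_r}$ the weight $\sum m_id_{\lambda_i}$. If its weight is $n$, then it lies in $H_n$ and its class in $H_n/H_{n-1}$ is $x_{\lambda_1}^{m_1}\cdots x_{\lambda_r}^{m_r}$. By Theorem \ref{polynomial}, the classes of the ordered monomials of weight $n$ form a $K$-basis of $H_n/H_{n-1}$. By induction on $n$, the ordered monomials of weight at most $n$ form a $K$-basis of $H_n$. Since $H$ is the union of the $H_n$, the ordered monomials form a $K$-basis of $H$.
\end{proof}

\begin{Rem}\label{charp}
The same proof yields the variant in characteristic $p>0$ that is announced in \cite[Remark 5]{ion}: the ordered monomials with all exponents less than $p$ form a $K$-basis of $H$. Indeed, let $a\in H_d$ with $d\geq 1$, put $n=pd$, and write $\D_n(a)=\sum_t u_t$, where each pure tensor $u_t$ has at most $d$ entries outside $K$. A product $u_{t_1}\cdots u_{t_p}$ has zero image in $(H/K)^{\otimes n}$ unless in every position exactly one of its factors has an entry outside $K$. In that case the indices $t_1,\dots,t_p$ are distinct and the factors commute, so these products occur in groups of $p!$ equal terms. By \eqref{kernel} we get $a^p\in H_{pd-1}$. Hence $x_\lambda^p=0$ for all $\lambda$, and the monomials with exponents less than $p$ span $\gr H$ over $K$. They are independent by the proof of Theorem \ref{polynomial}, applied to polynomials of degree less than $p$ in each variable, and they lift to $H$ as above.
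\end{Rem}

\begin{thebibliography}{99}

\bibitem{AS}
{\sc M. Aguiar and F. Sottile}, Cocommutative Hopf algebras of permutations and trees. {\it J. Algebraic Combin.} {\bf 22} (2005), 451--470; {\it arXiv: math/0403101}.

\bibitem{hopf}
{\sc H. Hopf}, \"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen. {\it Ann. of Math. (2)} {\bf 42} (1941), 22--52.

\bibitem{ion}
{\sc B. Ion}, A Poincar\'e-Birkhoff-Witt theorem for Hopf algebras with central Hopf algebra coradical. {\it arXiv: 0905.2335}.

\bibitem{symPBW}
{\sc B. Ion}, Relative PBW type theorems for symmetrically braided Hopf algebras. {\it arXiv: 1004.5022}.

\bibitem{lebruyn}
{\sc L. Le Bruyn}, Lie stacks and their enveloping algebras. {\it Adv. Math.} {\bf 130} (1997), 103--135.

\bibitem{masuoka}
{\sc A. Masuoka}, Formal groups and unipotent affine groups in non-categorical symmetry. {\it J. Algebra} {\bf 317} (2007), 226--249.

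\bibitem{MM}
{\sc J. W. Milnor and J. C. Moore}, On the structure of Hopf algebras. {\it Ann. of Math. (2)} {\bf 81} (1965), 211--264.

\bibitem{book}
{\sc S. Montgomery}, Hopf algebras and their actions on rings. {\it CBMS Regional Conference Series in Mathematics} {\bf 82}. American Mathematical Society, Providence, RI, 1993.

\bibitem{montgomery}
{\sc S. Montgomery}, Some remarks on filtrations of Hopf algebras. {\it Comm. Algebra} {\bf 21} (1993), 999--1007.

\bibitem{radford}
{\sc D. E. Radford}, The structure of Hopf algebras with a projection. {\it J. Algebra} {\bf 92} (1985), 322--347.

\bibitem{waterhouse}
{\sc W. C. Waterhouse}, Introduction to affine group schemes. {\it Graduate Texts in Mathematics} {\bf 66}. Springer-Verlag, New York-Berlin, 1979.

\bibitem{ZSL}
{\sc G.-S. Zhou, Y. Shen, and D.-M. Lu}, The structure of connected (graded) Hopf algebras. {\it arXiv: 1904.01918}.

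\end{thebibliography}
\end{document}
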